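\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Closed magnetic geodesics on orbifolds]{On closed magnetic geodesics on
non-aspherical orbifolds: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37J46, 53C22, 57R18, 58E05.}
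\keywords{Magnetic flows, periodic orbits, orbifolds, minimax methods.}

\begin{abstract}
Let $M$ be a closed Riemannian orbifold endowed with a closed two-form. Asselle and
Schm\"aschke proved that almost every energy level carries a contractible closed magnetic
geodesic, provided some higher orbifold homotopy group of $M$ is rationally non-trivial.
We give a short proof, which only requires that group to be non-trivial. It works with
smooth finite-dimensional families of paths in the frame bundle, and replaces
infinite-dimensional critical point theory by one explicit deformation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{s:introduction}

Let $(M,g_M)$ be a closed, connected, effective Riemannian orbifold of dimension
$n\geq 1$, and let $\sigma$ be a closed two-form on $M$. A \emph{magnetic geodesic} for
the pair $(g_M,\sigma)$ is a curve which lifts, in orbifold charts, to solutions of
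\[
\nabla_t\dot\mu=Y\dot\mu,\qquad\text{where}\quad \sigma(v,w)=g_M(Yv,w).
\]
Such a curve has constant speed $r$, and $k=r^2/2$ is its \emph{energy}. It is
\emph{closed} if position and velocity are periodic. It is \emph{contractible} if, in
addition, it is null-homotopic in the orbifold sense, and hence also in the underlying
topological space.

On manifolds, the variational search for closed magnetic geodesics goes back to
Novikov \cite{Nov}, who adapted the minimax scheme of Birkhoff and
Lusternik--Fet \cite{LF}. The lack of compactness was overcome, for almost every energy,
by means of Struwe's monotonicity argument \cite{Str}. This was done by
Contreras \cite{Con} for exact forms, by Merry \cite{Mer} for weakly exact forms, and by
Asselle and Benedetti \cite{AB} for arbitrary closed forms on non-aspherical manifolds.
On orbifolds, closed geodesics were studied by Guruprasad and Haefliger \cite{GH}, and
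closed magnetic geodesics by Asselle and Schm\"aschke \cite{AS}. Building on \cite{AS1},
the latter realize $\sigma$ as a curvature form and obtain the magnetic flow from a
geodesic flow by symplectic reduction. They then apply critical point theory to a
functional which depends on a loop, a period and a Lie algebra valued multiplier.

Here we work directly in the orthonormal frame bundle $P$ of $M$. A loop in $M$ is
represented by a path $\gamma$ in $P$ whose endpoints lie in the same
$\mathrm O(n)$-orbit. For a smooth family $f$ of such paths $\gamma_x$, parametrized by a
finite-dimensional ball, we consider the function
\begin{equation}\label{eq:intro}
\Sb_r^f(x)=r\Big(\int_0^1|\omega(\dot\gamma_x)|^2\,dt\Big)^{1/2}+A_f(x).
\end{equation}
In this formula $\omega$ is the canonical one-form of $P$, and $A_f(x)$ is the flux of
$\sigma$ swept out by the family between a base point and $x$. Precise definitions follow
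in Sections \ref{s:orbifolds} and \ref{s:functional}.

Our purpose is to give a short and self-contained proof of the following statement, in
which $\pi_\ell^\orb(M)$ are the orbifold homotopy groups.

\begin{thm}\label{thm:main}
Let $(M,g_M)$ be a closed Riemannian orbifold with $\pi_\ell^\orb(M)\neq0$ for some
$\ell\geq2$, and let $\sigma$ be a closed two-form on $M$. Then, for almost every $k>0$,
the pair $(g_M,\sigma)$ has a contractible closed magnetic geodesic of energy $k$.
\end{thm}

This contains the main result of \cite{AS}, namely Theorem 1.1 there, which assumes
$\pi_\ell^\orb(M)\otimes\Q\neq0$. The version above is claimed without proof in
\cite[Remark 1.4]{AS}. Together with a theorem of Lytchak \cite{Lyt}, it also gives
Corollary 1.2 and Theorem 1.3 of \cite{AS}.

\begin{cor}\label{cor:main}
Let $(M,g_M)$ be a closed Riemannian orbifold and $\sigma$ a closed two-form on $M$. The
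conclusion of Theorem \ref{thm:main} holds in each of the following cases:
\begin{enumerate}[i)]
\item $M$ is not developable, i.e.\ its universal orbifold cover is not a manifold.
\item $\pi_1^\orb(M)$ is finite.
\item The lift of $\sigma$ to the universal orbifold cover is not exact.
\end{enumerate}
\end{cor}

The proof rests on two observations. First, the velocity of a loop, read in a parallel
frame, is a function with values in $\R^n$. One can therefore write down a direction in
which the action decreases, at a rate that measures how far the loop is from being a
closed magnetic geodesic. Second, the monotonicity argument provides families which are
arbitrarily close to optimal, while the relevant loops have bounded length. A
\emph{single step} of fixed size in that direction is then enough to reach a
contradiction.

As a result we need no Hilbert manifold, no period variable and no gradient flow, all of
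which enter \cite{AB} already for manifolds. The torus bundles, the symplectic reduction
and the Palais--Smale condition up to gauge of \cite{AS} disappear as well. Finally,
since our paths need not close up in $P$, every class in $\pi_\ell^\orb(M)$ is
represented by a family. This removes the minimal models of \cite{AS}, and the rational
hypothesis with them. Besides standard facts on frame bundles and fibrations, we only use
the Arzel\`a--Ascoli theorem and the almost everywhere differentiability of monotone
functions.

\begin{rem}
Several ingredients are borrowed. Minimax over a multivalued action, the monotonicity
argument and the barrier around short loops (Lemma \ref{lem:barrier}) are the strategy of
\cite{AB}, which is also followed in \cite{AS1,AS}. The $L^2$-norm of the velocity
replaces the period in the work of Assenza, Benedetti and Macarini \cite{ABM}; see also
the weighted length functional of Cheng and Zhou \cite{CZ}. Loop spaces of orbifolds are
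described through the frame bundle by Amann, Lange and Radeschi \cite[Section 4]{AmLR},
and reading a curve in a parallel frame is Cartan's classical development. Our
contribution is the explicit deformation of Section \ref{s:functional} and the resulting
shorter argument.
\end{rem}

The paper is arranged as follows:
\begin{itemize}
\item Section \ref{s:orbifolds} describes magnetic geodesics and loops in terms of the
frame bundle.
\item Section \ref{s:functional} defines $\Sb_r$ and constructs the deformation.
\item Section \ref{s:proof} contains the proofs of Theorem \ref{thm:main} and
Corollary \ref{cor:main}.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Orbifolds}
\label{s:orbifolds}

\subsection{The frame bundle}
Put $G=\mathrm O(n)$, with neutral element $e$ and Lie algebra $\g$, and let
$\tau:P\to M$ be the orthonormal frame bundle. Over an orbifold chart $U/\Gamma$ it is
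the quotient of the frame bundle of $U$ by the free action of $\Gamma$. Thus $P$ is a
closed manifold, $G$ acts on it from the right with finite stabilizers, and $M=P/G$. The
orbifold homotopy groups of $M$ are the homotopy groups of $BM:=(P\times EG)/G$, where
$EG$ is the contractible total space of the universal $G$-bundle. See
\cite[Chapter 1]{ALR} for these facts.

Locally $P$ is the frame bundle of a Riemannian manifold, so the usual calculus
\cite[Chapter III]{KN} applies. The canonical form $\omega\in\Omega^1(P;\R^n)$ gives the
components, in the frame $p$, of the projection of a tangent vector at $p$. Together with
the Levi-Civita connection form $\theta\in\Omega^1(P;\g)$ it trivializes $TP$, and we
give $P$ the $G$-invariant metric $|\omega|^2+|\theta|^2$. A path $\gamma$ is
\emph{horizontal} if $\theta(\dot\gamma)=0$. For $v\in\R^n$ let $B(v)$ be the vector
field with $\omega(B(v))=v$ and $\theta(B(v))=0$, and let $s\mapsto\Phi(p,sv)$ be its
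integral curve starting at $p$. By equivariance and by the vanishing of the torsion,
respectively,
\begin{equation}\label{eq:structure}
\Phi(pg,g^{-1}v)=\Phi(p,v)g,\qquad \omega\big([B(v),B(w)]\big)=0 .
\end{equation}

We identify forms on $M$ with their pull-backs to $P$, which are $G$-invariant and vanish
on directions tangent to the orbits. Hence, for every form $\lambda$ on $M$ and all
smooth maps $q$ into $P$ and $g$ into $G$ with a common domain,
\begin{equation}\label{eq:basic}
(qg)^*\lambda=q^*\lambda,\qquad (qg)^*\omega=g^{-1}q^*\omega .
\end{equation}
The Lorentz force becomes a smooth equivariant map $p\mapsto Y_p$ into the skew-symmetric
matrices, with $\sigma_p(V,W)=\la Y_p\,\omega(V),\omega(W)\ra$. A horizontal path is a
parallel frame along its projection. Therefore magnetic geodesics are the projections of
the solutions $(\gamma,u)$, with values in $P\times\R^n$, of
\begin{equation}\label{eq:magnetic}
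\dot\gamma=B(u),\qquad \dot u=Y_\gamma u .
\end{equation}
The speed is the constant $|u|$. The magnetic geodesic is closed, with period $T$, if
$\gamma(T)=\gamma(0)g$ and $u(T)=g^{-1}u(0)$ for some $g\in G$.

\subsection{Loops}
By a \emph{loop} we mean an element of the topological space
\[
\Lambda:=\big\{(\gamma,g)\in C^0([0,1],P)\times G\ \big|\ \gamma(1)=\gamma(0)g\big\}.
\]
Let $\iota:P\to\Lambda$, $\iota(p)=(p,e)$, be the inclusion of the constant loops. Fix
$p_0\in P$, set $*:=\iota(p_0)$, and let $\Lambda_0$ be the path component of $*$.

If $\eta$ is any path in $EG$ with $\eta(1)=\eta(0)g$, then $(\gamma,\eta)$ projects to a
closed curve in $BM$, which represents the orbifold free homotopy class of $(\gamma,g)$.
As $EG$ is contractible, $\eta$ can be chosen continuously along any path in $\Lambda$.
So the loops in $\Lambda_0$ are contractible.

\begin{lem}\label{lem:closed}
$\Lambda_0$ is closed in $\Lambda$.
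\end{lem}

\begin{proof}
It suffices to join $(\gamma,g)$ to every nearby loop $(\gamma',g')$. Write
$g'=g\exp X$ with $X\in\g$ small. The loops
$\big(t\mapsto\gamma'(t)\exp(-stX),\,g'\exp(-sX)\big)$, $s\in[0,1]$, join $(\gamma',g')$
to a loop $(\gamma'',g)$ with $\gamma''$ close to $\gamma$. Now move each $\gamma''(t)$
to $\gamma(t)$ along the shortest geodesic. This preserves the condition on the endpoints
because $g$ acts as an isometry.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The functional $\Sb_r$}
\label{s:functional}

A map $f:x\mapsto(\gamma_x,g_x)$ from a compact convex subset of a Euclidean space to
$\Lambda$ is called \emph{smooth} if $\gamma:(x,t)\mapsto\gamma_x(t)$ and $x\mapsto g_x$
are smooth. On its domain we then define a function and a one-form by
\[
L_f(x):=\|\omega(\dot\gamma_x)\|_2,\qquad
\alpha_f(w):=\int_0^1\sigma(\partial_t\gamma,\partial_w\gamma)\,dt ,
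\]
where $\|\cdot\|_2$ is the $L^2$-norm on $[0,1]$. The function $L_f$ is continuous, is
smooth where it is positive, and bounds the length of $\tau\circ\gamma_x$ from above.

\begin{lem}\label{lem:flux}
The form $\alpha_f$ is closed. If $\sigma=d\lambda$ on an open set $U\subset M$, then
$\alpha_f=-d\big(\int_{\gamma_x}\lambda\big)$ on the set of those $x$ for which
$\tau\circ\gamma_x$ lies in $U$.
\end{lem}

\begin{proof}
Let $j_t(x)=(x,t)$. For a form $\lambda$ on $M$, or on $U$, put
$I\lambda:=\int_0^1j_t^*(i_{\partial_t}\gamma^*\lambda)\,dt$. Cartan's formula and
\eqref{eq:basic} give
\[
dI\lambda+Id\lambda=j_1^*\gamma^*\lambda-j_0^*\gamma^*\lambda=0 .
\]
Since $\alpha_f=I\sigma$, both statements follow.
\end{proof}

Let $D$ be the closed unit ball in $\R^m$, $m\geq1$, and fix $x_0\in\partial D$.
Homotopies of maps defined on $D$ are always understood to be relative to $\partial D$.

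\begin{dfn}
A \emph{family} is a smooth map $f:D\to\Lambda$ with $f\equiv *$ on $\partial D$. Its
\emph{flux} $A_f$ is the primitive of $\alpha_f$ with $A_f(x_0)=0$. Its \emph{action} at
speed $r>0$ is the continuous function
\[
\Sb_r^f:=rL_f+A_f:D\to\R .
\]
\end{dfn}

A family takes values in $\Lambda_0$, since $D$ is connected.

\begin{lem}\label{lem:horizontal}
Every family $f$ is homotopic to a family of horizontal paths with the same functions
$L_f$ and $A_f$.
\end{lem}

\begin{proof}
Let $h_x:[0,1]\to G$ solve $\dot h_x=-\theta(\dot\gamma_x)h_x$ with $h_x(0)=e$. Then
$\gamma_xh_x$ is horizontal. The homotopy is
$\big(t\mapsto\gamma_x(t)h_x(st),\,g_xh_x(s)\big)$, $s\in[0,1]$, and it leaves $L_f$ and
$\alpha_f$ unchanged by \eqref{eq:basic}.
\end{proof}

\subsection{A direction of descent}
Fix $r>0$ and $0<L_*<L^*$. Let $\K$ be the set of smooth horizontal loops
$(\gamma,g)\in\Lambda_0$ such that
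\[
u:=\omega(\dot\gamma)\qquad\text{satisfies}\qquad L:=\|u\|_2\in[L_*/2,\,2L^*].
\]
In this section $C$, and the constants implied by $O(\cdot)$, depend only on $(M,g_M)$,
$\sigma$, $r$, $L_*$ and $L^*$.

Given $(\gamma,g)\in\K$, define $z:[0,1]\to\R^n$ by
\[
\dot z=Y_\gamma u,\qquad \int_0^1z\,dt=\frac rL\int_0^1u\,dt .
\]
This is the velocity predicted by the equation of motion. We compare it with the rescaled
actual velocity, and measure its failure to close up, by setting
\[
\rho:=\frac rL\,u-z,\qquad \beta:=gz(1)-z(0),\qquad
\Delta(\gamma,g):=\|\rho\|_2^2+|\beta|^2 .
\]
Finally, put
\begin{equation}\label{eq:xi}
\xi(t):=\int_0^t\rho(t')\,dt'+(1-t)\beta+t\,g^{-1}\beta .
\end{equation}
Since $\rho$ has mean zero, we have $\xi(0)=\beta$, $\xi(1)=g^{-1}\beta$ and
$\int_0^1\la\rho,\dot\xi\ra\,dt=\|\rho\|_2^2$. Consequently
\begin{equation}\label{eq:firstvariation}
\int_0^1\Big(\frac rL\la u,\dot\xi\ra+\la Y_\gamma u,\xi\ra\Big)dt
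=\int_0^1\Big(\la\rho,\dot\xi\ra+\frac d{dt}\la z,\xi\ra\Big)dt=\Delta(\gamma,g).
\end{equation}
Moreover $\|\dot z\|_2\leq\|Y\|_\infty L$ and $|\int_0^1z\,dt|\leq r$, whence
\begin{equation}\label{eq:bounds}
\|z\|_\infty+\|\dot z\|_2+\|\xi\|_\infty+\|\dot\xi\|_2\leq C .
\end{equation}

\begin{lem}\label{lem:compact}
If $\Delta(\gamma_j,g_j)\to0$ for some sequence in $\K$, then there is a contractible
closed magnetic geodesic of speed $r$.
\end{lem}

\begin{proof}
The derivatives of $\gamma_j$ and $z_j$ are bounded in $L^2$, and the $z_j$ are uniformly
bounded. By Arzel\`a--Ascoli we may assume that $\gamma_j\to\gamma$ and $z_j\to z$
uniformly, that $g_j\to g$, and that $T_j:=L_j/r\to T>0$. Then
\[
u_j=T_j(z_j+\rho_j)\to Tz\quad\text{in }L^2,
\]
and in particular $\|z\|_2=r$. Embed $P$ in a Euclidean space, and pass to the limit in
the integrated form of the equations $\dot\gamma_j=B(u_j)$ and
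$\dot z_j=Y_{\gamma_j}u_j$. This shows that $\gamma$ and $z$ are of class $C^1$, hence
smooth, and solve
\[
\dot\gamma=T\,B(z),\qquad\dot z=T\,Y_\gamma z .
\]
Also $\gamma(1)=\gamma(0)g$, and $z(1)=g^{-1}z(0)$ because $\beta_j\to0$. Thus
$t\mapsto(\gamma(t/T),z(t/T))$ solves \eqref{eq:magnetic} and gives a closed magnetic
geodesic of speed $|z|\equiv r$. It is contractible, as $(\gamma,g)\in\Lambda_0$ by
Lemma \ref{lem:closed}.
\end{proof}

\subsection{The deformation}
For $(\gamma,g)\in\K$ and $s\in[0,1]$ we set
\[
\gamma^s(t):=\Phi\big(\gamma(t),-s\xi(t)\big),\qquad u^s:=\omega(\partial_t\gamma^s).
\]
As $\xi(1)=g^{-1}\xi(0)$, the pair $(\gamma^s,g)$ is a loop by \eqref{eq:structure}. It
need not be horizontal.

\begin{lem}\label{lem:step}
For all $(\gamma,g)\in\K$ and $s\in[0,1]$,
\begin{equation}\label{eq:step}
r\|u^s\|_2-rL+\int_0^s\!\!\int_0^1
\sigma(\partial_t\gamma^\nu,\partial_\nu\gamma^\nu)\,dt\,d\nu
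\ \leq\ -s\,\Delta(\gamma,g)+Cs^2 .
\end{equation}
\end{lem}

\begin{proof}
Define smooth matrix valued functions $J$ and $K$ on $P\times\R^n$ by
\[
J(p,v)w:=\omega\big(\partial_p\Phi(p,v)\,B(w)\big),\qquad
K(p,v)w:=\omega\big(\partial_v\Phi(p,v)\,w\big).
\]
Both equal $\Id$ at $v=0$. Moreover, by \eqref{eq:structure},
\[
\frac d{ds}\Big|_{s=0}J(p,sv)w=(\mathcal L_{B(v)}\omega)(B(w))
=-\omega\big([B(v),B(w)]\big)=0 .
\]
Hence $J=\Id+O(|v|^2)$ and $K=\Id+O(|v|)$ for $|v|\leq C$. Since $\dot\gamma=B(u)$, the
chain rule gives $u^s=J(\gamma,-s\xi)\,u-sK(\gamma,-s\xi)\,\dot\xi$. With
\eqref{eq:bounds} we conclude that
\begin{equation}\label{eq:taylor}
\|u^s-(u-s\dot\xi)\|_2\leq Cs^2 .
\end{equation}
Applying the inequality $\sqrt{L^2+y}\leq L+y/(2L)$ to $\|u-s\dot\xi\|_2$, we obtain
\[
\|u^s\|_2\leq L-\frac sL\int_0^1\la u,\dot\xi\ra\,dt+Cs^2 .
\]
Next, $\omega(\partial_\nu\gamma^\nu)=-\xi$. By \eqref{eq:bounds} and \eqref{eq:taylor},
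both $\|u^\nu-u\|_2$ and $\|Y_{\gamma^\nu}-Y_\gamma\|_\infty$ are $O(\nu)$, so that
\[
\int_0^1\sigma(\partial_t\gamma^\nu,\partial_\nu\gamma^\nu)\,dt
=-\int_0^1\la Y_{\gamma^\nu}u^\nu,\xi\ra\,dt
=-\int_0^1\la Y_\gamma u,\xi\ra\,dt+O(\nu).
\]
Integrate this over $\nu\in[0,s]$, add $r$ times the previous estimate, and use
\eqref{eq:firstvariation}.
\end{proof}

\begin{prop}\label{prop:deformation}
Suppose that there is no contractible closed magnetic geodesic of speed $r$, and let
$0<L_*<L^*$. Then there is $\kappa>0$ such that every family $f$ is homotopic to a family
$\hat f$ with
\[
\Sb_r^{\hat f}\leq\Sb_r^f\ \text{ on }D,\qquad
\Sb_r^{\hat f}\leq\Sb_r^f-\kappa\ \text{ on }\{L_*\leq L_f\leq L^*\}.
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:compact} there is $\Delta_0>0$ with $\Delta\geq\Delta_0$ on $\K$. Fix
$s_0\in(0,1]$ with $Cs_0\leq\Delta_0/2$, where $C$ is the constant in \eqref{eq:step},
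and put $\kappa:=s_0\Delta_0/2$. Choose a smooth function $\chi:\R\to[0,s_0]$ which is
supported in $(L_*/2,2L^*)$ and equals $s_0$ on $[L_*,L^*]$.

By Lemma \ref{lem:horizontal} we may assume that $f$ consists of horizontal paths. Put
$s(x):=\chi(L_f(x))$, and let $\xi_x$ be the function \eqref{eq:xi} of the loop $f(x)$
whenever $f(x)\in\K$. The formulas defining $\xi_x$ show that
$(x,t)\mapsto s(x)\xi_x(t)$, extended by zero, is smooth. Therefore
\[
H:D\times[0,1]\to\Lambda,\qquad H(x,\nu):=\big(\gamma_x^{\nu s(x)},g_x\big),
\]
is a smooth homotopy, stationary wherever $s(x)=0$, and in particular on $\partial D$.
Set $\hat f:=H(\cdot,1)$. The form $\alpha_H$ is closed and vanishes along
$\{x_0\}\times[0,1]$, so
\[
A_{\hat f}(x)-A_f(x)=\int_{\{x\}\times[0,1]}\alpha_H .
\]
Thus $\Sb_r^{\hat f}(x)-\Sb_r^f(x)$ vanishes if $s(x)=0$, and otherwise it is the
left-hand side of \eqref{eq:step} for the loop $f(x)$ and $s=s(x)$. In both cases it is
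at most $-s(x)\Delta_0/2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:main}}
\label{s:proof}

\subsection{The minimax class}
Assume that $\pi_\ell^\orb(M)\neq0$ with $\ell\geq2$, and take $m=\ell-1$. Define
\[
\PP:=\big\{\text{families }f:D\to\Lambda\text{ not homotopic to any map into }
\iota(P)\big\}.
\]

\begin{lem}\label{lem:nonempty}
The class $\PP$ is not empty.
\end{lem}

\begin{proof}
The map $\ev:\Lambda\to P$, $(\gamma,g)\mapsto\gamma(0)$, is a fibration. Indeed, it is
the pull-back of the endpoint fibration $C^0([0,1],P)\to P\times P$ under
$(p,g)\mapsto(p,pg)$, followed by the projection $P\times G\to P$. Its fibre
\[
F=\big\{(\gamma,g)\ \big|\ \gamma(0)=p_0,\ \gamma(1)=p_0g\big\}
\]
is the homotopy fibre of the orbit map $G\to P$, $g\mapsto p_0g$. Up to the homotopy
equivalence $P\times EG\to P$, this map is the inclusion of a fibre of the principal
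bundle $P\times EG\to BM$. Hence (see \cite[Sections 4.2 and 4.3]{Hat})
\[
\pi_m(F)\cong\pi_{m+1}(P\times EG,G)\cong\pi_{m+1}(BM)=\pi_\ell^\orb(M)\neq0 .
\]

Let $f:(D,\partial D)\to(F,*)$ represent a non-trivial class. We may take $f$ smooth, by
smoothing first $x\mapsto g_x$ and then $\gamma:D\times[0,1]\to P$ relative to the
boundary. Since $\iota$ is a section of $\ev$, the exact homotopy sequence shows that
$\pi_m(F)\to\pi_m(\Lambda)$ is injective. So $f$ is not null-homotopic in $\Lambda$. If
$f$ were homotopic to $\iota\circ q$ for some $q:D\to P$, then $q$ would be homotopic to
the constant map $\ev\circ f$, and $f$ would be null-homotopic. Thus $f\in\PP$.
\end{proof}

\begin{lem}\label{lem:long}
There is $\delta_0>0$ such that $\max L_f>\delta_0$ for every $f\in\PP$.
\end{lem}

\begin{proof}
For $p\in P$ and $(v,X)\in\R^n\times\g$ put $\Psi_p(v,X):=\Phi(p,v)\exp X$. The
differential of $\Psi_p$ at the origin is invertible, and $P$ is compact. Hence there are
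$\varepsilon,\delta_0>0$ such that, for every $p$, the map $\Psi_p$ is a diffeomorphism
from $\{|v|<\varepsilon,\ |X|<\varepsilon\}$ onto an open set containing the closed
$\delta_0$-ball around $p$. In particular $W:=\exp\{|X|<\varepsilon\}$ is open in $G$.

Let $f$ be a family with $L_f\leq\delta_0$. We show that $f\notin\PP$, and may assume
that its paths are horizontal. They then have length at most $\delta_0$ in $P$, so that
\[
\gamma_x(t)=\Psi_{\gamma_x(0)}\big(v_x(t),X_x(t)\big),\qquad
|v_x(t)|,\,|X_x(t)|<\varepsilon,
\]
with $v_x(t)$ and $X_x(t)$ unique and continuous in $(x,t)$. Since
$\gamma_x(1)=\gamma_x(0)g_x$, uniqueness gives
\[
\{x\mid g_x\in W\}=\{x\mid v_x(1)=0,\ g_x=\exp X_x(1)\}.
\]
This set is both open and closed and contains $\partial D$, so it is all of $D$. It
follows that
\[
\Big(t\mapsto\Psi_{\gamma_x(0)}\big(sv_x(t),sX_x(t)\big),\ \exp\big(sX_x(1)\big)\Big),
\qquad s\in[0,1],
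\]
is a homotopy in $\Lambda$ between a map into $\iota(P)$ and $f$.
\end{proof}

The flux may take any value at a short loop. Nevertheless, along a family in $\PP$, the
action of a short loop stays away from the maximum.

\begin{lem}\label{lem:barrier}
For every $r>0$ there is $\delta>0$ such that, for all $f\in\PP$ and $x\in D$,
\[
L_f(x)\leq\delta\quad\Longrightarrow\quad\Sb_r^f(x)\leq\max\Sb_r^f-r\delta .
\]
\end{lem}

\begin{proof}
By normal coordinates, every point of $M$ has arbitrarily small open neighborhoods which
are quotients of a Euclidean ball by a finite group of linear isometries. Call these sets
\emph{round}. The radial homotopy operator of the Poincar\'e lemma commutes with the
group. So on a round set every closed one-form is exact, and $\sigma$ has a primitive
vanishing at the center.

We can therefore cover $M$ by finitely many open sets $U_i$ carrying primitives
$\lambda_i$ of $\sigma$ with $|\lambda_i|\leq r/2$. Next, cover $M$ by finitely many
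round sets $V_j$, so small that the union of any two which meet lies in some $U_i$.
Choose $\delta>0$ such that $5\delta<\delta_0$ and every curve in $M$ of length at most
$5\delta$ lies in some $V_j$.

Let $f\in\PP$. On the set $\{L_f\leq5\delta\}$ define
\[
a(x):=\int_{\gamma_x}\lambda,
\]
where $\lambda$ is a primitive of $\sigma$ on a set $V_j$ containing $\tau\circ\gamma_x$.
The value does not depend on $\lambda$, because $\tau\circ\gamma_x$ is a closed curve and
closed one-forms on $V_j$ are exact. It does not depend on $j$, because for any two
admissible indices we may use the same $\lambda_i$. In particular
$|a|\leq\frac r2L_f$. By Lemma \ref{lem:flux}, the function $A_f+a$ is locally constant
on $\{L_f\leq5\delta\}$.

Now let $L_f(x)\leq\delta$. Follow a segment from $x$ to a point where $L_f>\delta_0$,
which exists by Lemma \ref{lem:long}, and stop at the first point $y$ with
$L_f(y)=5\delta$. Then $A_f(y)-A_f(x)=a(x)-a(y)$, and hence
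\[
\Sb_r^f(y)-\Sb_r^f(x)\ \geq\ \frac r2L_f(y)-\frac{3r}2L_f(x)\ \geq\ r\delta .\qedhere
\]
\end{proof}

\subsection{End of the proofs}
Consider the minimax function
\[
c(r):=\inf_{f\in\PP}\ \max_D\ \Sb_r^f,\qquad r>0 .
\]
It is finite by Lemma \ref{lem:nonempty} and non-negative because $\Sb_r^f(x_0)=0$. It is
non-decreasing because $L_f\geq0$, and so it is differentiable almost everywhere.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map $r\mapsto r^2/2$ sends null sets to null sets. It therefore suffices to find a
contractible closed magnetic geodesic of speed $r$ whenever $c'(r)$ exists. Suppose that
there is none. Take $\delta$ from Lemma \ref{lem:barrier}, put $L_*:=\delta$, fix
$L^*>\max\{c'(r),\delta\}$, and take $\kappa$ from Proposition \ref{prop:deformation}.
Choose $h>0$ so small that
\[
c(r+h)<c(r)+hL^*,\qquad hL^*<\min\{\kappa,r\delta\}.
\]
By the definition of $c(r+h)$ there is $f\in\PP$ with
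\[
\Sb_r^f+hL_f=\Sb_{r+h}^f<c(r)+hL^*\qquad\text{on }D .
\]
Let $\hat f\in\PP$ be the family given by Proposition \ref{prop:deformation}, and let
$x\in D$.
\begin{itemize}
\item If $L_f(x)\geq L^*$, then $\Sb_r^{\hat f}(x)\leq\Sb_r^f(x)<c(r)$.
\item If $\delta\leq L_f(x)\leq L^*$, then
$\Sb_r^{\hat f}(x)<c(r)+hL^*-\kappa<c(r)$.
\item If $L_f(x)\leq\delta$, then
$\Sb_r^{\hat f}(x)\leq\Sb_r^f(x)<c(r)+hL^*-r\delta<c(r)$ by Lemma \ref{lem:barrier}.
\end{itemize}
As $D$ is compact, $\max\Sb_r^{\hat f}<c(r)$. This contradicts the definition of $c(r)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Lytchak's theorem \cite[Theorem 1.1]{Lyt} states that a smooth orbifold all of whose
orbifold homotopy groups vanish is a manifold. If $\pi_\ell^\orb(M)=0$ for all
$\ell\geq2$, this applies to the universal orbifold cover $\widetilde M$, which is
therefore a contractible manifold. Then $M$ is developable and the lift of $\sigma$ is
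exact. Moreover $\widetilde M$ is not compact, so $\pi_1^\orb(M)$ is infinite. Thus each
of i), ii), iii) implies the hypothesis of Theorem \ref{thm:main}.
\end{proof}

\end{document}
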